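\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Hb}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\PC}{\mathcal C_\star}
\newcommand{\mun}{\hat\mu}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Heavy tailed band matrices: a short proof]{A short proof of the
spectral limit theorem for heavy tailed band and covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

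\begin{abstract}
We give a short proof of the theorem of Belinschi, Dembo and Guionnet on the
spectral measure of the symmetric matrix with entries
$\sigma(\frac jN,\frac kN)x_{jk}$, where the $x_{jk}$ are i.i.d.\ with tail
index $\alpha\in(0,2)$. The proof covers general profiles $\sigma$, diagonal
perturbations and covariance matrices. We discard the small entries instead of
the large ones, after which the limiting equation follows from a first moment
bound and a Laplace transform. For piecewise constant $\sigma$, the regularity
of the limit comes from the fact that at every nonzero real energy three
iterations of the equation map a closed cone into a compact subset of its
interior. This replaces the theory of analytic sets, and shows in addition that
the limiting density is real-analytic and positive away from zero.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the eigenvalues of large symmetric matrices whose entries
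are independent, heavy tailed, and weighted by a deterministic profile. Let
$(x_{jk},\,1\le j\le k<\infty)$ be i.i.d.\ real random variables, put
$x_{kj}=x_{jk}$, and let $\sigma:[0,1]^2\to\R$ be symmetric and measurable. For
entries of finite variance, the limiting spectrum of the matrix
$(\sigma(\frac jN,\frac kN)x_{jk})_{j,k\le N}$ is described, on the scale
$\sqrt N$, by a quadratic integral equation (see \cite{KKPS}). We assume instead
that
\[
\P(|x_{jk}|\ge u)=L(u)u^{-\alpha},\qquad u>0,
\]
with $0<\alpha<2$ and $L$ slowly varying. No symmetry or centering is assumed.
Set
\[
a_N=\inf\Big\{u:\P(|x_{11}|\ge u)\le \frac1N\Big\},\qquad
A_N^\sigma=a_N^{-1}\big(\sigma(\tfrac jN,\tfrac kN)x_{jk}\big)_{j,k\le N},
\]
and write $\mun_H$ for the empirical measure of the eigenvalues of a symmetric
matrix $H$.

For $\sigma\equiv1$ the limit of $\mun_{A_N^\sigma}$ was predicted by Cizeau and
Bouchaud \cite{CB} and established by Ben Arous and Guionnet \cite{BAG}. General
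profiles were treated by Belinschi, Dembo and Guionnet \cite{BDG}, whose
theorems we prove again here. Throughout, $\beta=\alpha/2$, powers are principal
values, and $\C^+=\{\Im z>0\}$. The limit is expressed through the entire
functions
\[
g(Y)=\int_0^\infty t^{\beta-1}e^{-t-t^\beta Y}dt,\qquad
h(Y)=\int_0^\infty e^{-t-t^\beta Y}dt=1-\beta Yg(Y),
\]
the constant $C_\alpha=i^\alpha\Gamma(1-\beta)/\Gamma(\beta)$, and the closed
sectors (containing $0$)
\[
\KK_\alpha=\{|\arg Y|\le\pi\beta\},\qquad
\wh\KK_\alpha=\{-\pi\beta\le\arg Y\le0\}.
\]

We write $\sigma\in\PC$ if $(0,1]$ splits into left-open, right-closed intervals
$J_1,\dots,J_q$, of lengths $\Delta_r>0$, such that $\sigma$ equals a constant
$\sigma_{rs}=\sigma_{sr}$ on each $J_r\times J_s$. Then $\sigma\not\equiv0$ means
that some $\sigma_{rs}$ is nonzero. The first statement contains
\cite[Theorem 1.3]{BDG}.

\begin{theo}\label{th:step}
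Let $\sigma\in\PC$.

\noindent{\rm(a)} The system
\begin{equation}\label{eq:sys}
z^\alpha Y_r(z)=C_\alpha\sum_{s=1}^q|\sigma_{rs}|^\alpha\Delta_s\,g(Y_s(z)),
\qquad 1\le r\le q,
\end{equation}
has exactly one solution $Y=(Y_r)$ which is analytic on $\C^+$ and tends to zero
as $|z|\to\infty$. It takes values in $\KK_\alpha^q$, the function
$z^\alpha Y(z)$ is bounded, and $Y$ is injective if $\sigma\not\equiv0$.

\noindent{\rm(b)} Almost surely, $\mun_{A_N^\sigma}$ converges weakly to a
non-random symmetric probability measure $\mu^\sigma$, and
\[
G(z):=\int\frac{d\mu^\sigma(t)}{z-t}=\frac1z\sum_{s=1}^q\Delta_s\,h(Y_s(z)),
\qquad z\in\C^+ .
\]

\noindent{\rm(c)} Both $Y$ and $G$ continue analytically through every point of
$\R\setminus\{0\}$, and \eqref{eq:sys} holds there, with $z^\alpha$ continued from
$\C^+$. On $\R\setminus\{0\}$ the measure $\mu^\sigma$ has the real-analytic
density
\[
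\rho^\sigma(t)=-\frac1{\pi t}\sum_{s=1}^q\Delta_s\,\Im h(Y_s(t)).
\]
This density is bounded outside each neighborhood of zero, and it is strictly
positive if $\sigma\not\equiv0$.
\end{theo}

\begin{rmk}
Part {\rm(c)} is stronger than the corresponding assertion of \cite{BDG}, which
is continuity on $\R\setminus\{0\}$ and analyticity near infinity. For
$\sigma\equiv1$ it removes the nonzero exceptional points allowed in
\cite[Proposition 1.1]{BDG}. That proposition also bounds the density near zero
when $\sigma\equiv1$, a separate matter which we do not take up.
\end{rmk}

To describe more general profiles, put
\[
\|f\|=\operatorname*{ess\,sup}_x\int_0^1|f(x,v)|\,dv,\qquad
\|f\|_\star^2=\limsup_{N\to\infty}\frac1{N^2}\sum_{j,k=1}^N
f(\tfrac jN,\tfrac kN)^2 .
\]
As in \cite{BDG}, the class $\FF_\alpha\supset\PC$ consists of the symmetric
measurable $\sigma$ with $\||\sigma|^\alpha\|<\infty$ for which there are
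$\sigma_p\in\PC$ with
\begin{equation}\label{eq:approx}
\|\sigma-\sigma_p\|_\star\to0,\qquad
\big\||\sigma|^\alpha-|\sigma_p|^\alpha\big\|\to0 .
\end{equation}
For $V\subset\C$, let $L^\infty(V)$ be the set of $V$-valued elements of
$L^\infty((0,1])$. The next statement is \cite[Theorem 1.7]{BDG}, with almost sure
convergence in place of convergence in mean.

\begin{theo}\label{th:gen}
Let $\sigma\in\FF_\alpha$. There is exactly one analytic map
$Y:\C^+\to L^\infty(\KK_\alpha)$ such that, for all large $|z|$,
\begin{equation}\label{eq:sysgen}
z^\alpha Y_x(z)=C_\alpha\int_0^1|\sigma(x,v)|^\alpha g(Y_v(z))\,dv
\quad\text{for a.e. }x .
\end{equation}
Almost surely and in mean, $\mun_{A_N^\sigma}$ converges weakly to a symmetric
probability measure $\mu^\sigma$ with Cauchy--Stieltjes transform
$G(z)=z^{-1}\int_0^1h(Y_v(z))dv$. On $\R\setminus\{0\}$ this measure has a
density $\rho^\sigma(t)\le C/|t|$, and
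\[
\lim_{t\to\infty}t^{1+\alpha}\rho^\sigma(t)
=\frac\alpha2\iint|\sigma(x,v)|^\alpha dx\,dv .
\]
Moreover $\mu^\sigma=\mu^{\wt\sigma}$ if $\sigma$ is equivalent to
$\wt\sigma\in\PC$, in the sense that
$\int_{J_s}|\sigma(x,v)|^\alpha dv=\Delta_s|\wt\sigma_{rs}|^\alpha$ for all $r,s$
and $x\in J_r$.
\end{theo}

(The factor $\Delta_s$ is omitted in the definition of equivalence in \cite{BDG}.
It is needed for $\wt\sigma$ to be equivalent to itself.)

A profile with two blocks gives the result on covariance matrices,
\cite[Theorem 1.10]{BDG}. Let $X$ be an $N\times M$ matrix of independent copies
of $x_{11}$, let $W=a_{N+M}^{-2}XX^t$, and let $\rho_\alpha$ denote
$\rho^\sigma$ for $\sigma\equiv1$.

\begin{cor}\label{cor:cov}
Suppose that $M/N\to\gamma\in(0,1]$ as $N\to\infty$. Let $(Y_1,Y_2)$ be given by
Theorem \ref{th:step} for
\begin{equation}\label{eq:bip}
q=2,\qquad\sigma_{rs}=\one_{r\ne s},\qquad
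\Delta_1=\frac1{1+\gamma},\qquad\Delta_2=\frac\gamma{1+\gamma}.
\end{equation}
Almost surely, $\mun_W$ converges weakly to a probability measure consisting of
mass $1-\gamma$ at zero and of the density
$\rho_\alpha^\gamma(t)=-(\pi t)^{-1}\Im h(Y_1(\sqrt t))$ on $(0,\infty)$. This
density is positive, real-analytic and at most $C/t$, and
$t^{1+\beta}\rho^\gamma_\alpha(t)\to\beta\gamma/(1+\gamma)$ as $t\to\infty$. Also,
$\rho^1_\alpha(t)=2^{1/\alpha}t^{-1/2}\rho_\alpha(2^{1/\alpha}\sqrt t)$.
\end{cor}

Finally, let $D_N$ be a diagonal matrix, independent of $(x_{jk})$, with i.i.d.\
real entries of an arbitrary law $\nu$. The following contains
\cite[Theorem 1.12]{BDG}, where $\nu$ has a second moment and the convergence is in
mean.

\begin{theo}\label{th:diag}
Let $\sigma\in\FF_\alpha$. There is exactly one analytic map
$\wh X:\C^+\to L^\infty(\wh\KK_\alpha)$ such that, for all large $\Im z$ and
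a.e.\ $x$,
\begin{equation}\label{eq:sysD}
\wh X_x(z)=\overline{C}_\alpha\int_0^1|\sigma(x,v)|^\alpha
\int(\lambda-z)^{-\beta}g\big((\lambda-z)^{-\beta}\wh X_v(z)\big)
\,d\nu(\lambda)\,dv .
\end{equation}
It satisfies \eqref{eq:sysD} and $\|\wh X(z)\|_\infty\le C(\Im z)^{-\beta}$ on all
of $\C^+$, and it is constant on each $J_r$ if $\sigma\in\PC$. Almost surely and
in mean, $\mun_{A_N^\sigma+D_N}$ converges weakly to the probability measure with
Cauchy--Stieltjes transform
\begin{equation}\label{eq:GD}
G(z)=\int\frac1{z-\lambda}\int_0^1
h\big((\lambda-z)^{-\beta}\wh X_v(z)\big)\,dv\,d\nu(\lambda).
\end{equation}
\end{theo}

The convergence proof of \cite{BAG,BDG} truncates the large entries at two
scales, recenters, extracts limit laws for the diagonal of the resolvent, and
identifies them by a limit theorem for complex stable laws. For
$\sigma\equiv1$, Bordenave, Caputo and Chafa\"{\i} \cite{BCC} gave another proof,
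by local convergence to an operator on the Poisson weighted infinite tree, whose
essential self-adjointness must be established (see also \cite{Jung}). Bose and
Sen \cite{BS} obtain the existence of the limit for covariance matrices by
moments. Closest to our argument is that of Bordenave and Guionnet
\cite[Section 3]{BG}, for symmetric stable entries and $\sigma\equiv1$. They
derive an approximate equation for a fractional moment of the resolvent, and they
control the off-diagonal terms in Schur's formula by decoupling and exact
stability.

We take from \cite{BAG,BDG,BG} the use of Schur's formula, of the moment of order
$\beta$ and of a contraction far from the real axis. The concentration argument is
that of \cite{BG}, and the use of Laplace transforms of the squared entries
follows \cite{BGM}. The simplification comes from first deleting all entries of
$A_N^\sigma$ below a slowly vanishing threshold; separating small from large
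entries is a familiar device, see for instance \cite{ALY,Jung}. What remains is so
sparse that the off-diagonal terms are negligible \emph{in absolute value}. We
therefore need no centering, decoupling, stable limit theorem or limiting
operator, and we need the resolvent only at large imaginary arguments.

The other half of Theorem \ref{th:step} is the passage to the real axis, which
\cite{BDG} obtains from the decomposition of analytic subsets of $\C^{q+1}$ into
irreducible components. We show instead that at a nonzero real energy every fixed
point in the relevant cone is attracting, so that the implicit function theorem
applies. This uses a representation of the equation by stable variables, of the
kind found in \cite{CB,ABL}, and the dilation argument of Earle and Hamilton
\cite{EH}, which we reproduce. Their theorem was applied to finite variance
equations, off the real axis, in \cite{HRS}.

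Section \ref{sec:tools} contains three elementary lemmas. Theorem \ref{th:diag} is
proved in Section \ref{sec:limit}, Theorems \ref{th:step} and \ref{th:gen} in
Section \ref{sec:zero}, and Corollary \ref{cor:cov} in Section \ref{sec:cov}. No
result on random matrices is quoted.

\section{Truncation, comparison and concentration}\label{sec:tools}

Let $\xi=x_{11}/a_N$. By regular variation and Karamata's theorem
\cite[Sections VIII.8--9]{Feller}, for each $u>0$,
\begin{equation}\label{eq:kar}
N\,\P(|\xi|>u)\to u^{-\alpha},\qquad
N\,\E[\xi^2;|\xi|\le u]\to\frac\alpha{2-\alpha}u^{2-\alpha}.
\end{equation}
Hence, if $\eps_N\downarrow0$ slowly enough, then
\begin{equation}\label{eq:eps}
p_N:=\P(|\xi|>\eps_N)=O(N^{-4/5}),\qquad N\,\E[\xi^2;|\xi|\le\eps_N]\to0 .
\end{equation}
We fix such a sequence and put $\wh\xi=\xi\one_{|\xi|>\eps_N}$.

\begin{lem}\label{lem:laplace}
Uniformly on bounded subsets of $\{\Re\zeta\ge0\}$,
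\[
N\,\E\big[1-e^{-\zeta\wh\xi^2}\big]\to\Gamma(1-\beta)\zeta^\beta .
\]
\end{lem}

\begin{proof}
By \eqref{eq:eps} we may replace $\wh\xi$ by $\xi$. By \eqref{eq:kar}, the finite
measures $N(s\wedge1)\P(\xi^2\in ds)$ converge weakly on $[0,\infty)$ to
$(s\wedge1)\beta s^{-1-\beta}ds$. For $\zeta$ in a bounded set, the functions
$s\mapsto(1-e^{-\zeta s})/(s\wedge1)$ are uniformly bounded and equicontinuous.
Their integrals thus converge uniformly, to
$\int_0^\infty(1-e^{-\zeta s})\beta s^{-1-\beta}ds=\Gamma(1-\beta)\zeta^\beta$.
\end{proof}

We shall use the variable $w=-iz$, which ranges over $\Hb=\{\Re w>0\}$. For a fixed
real $w\ge1$ and a real symmetric $N\times N$ matrix $H$, let
\[
R(H)=(w+iH)^{-1}=i(z-H)^{-1}.
\]
This matrix has operator norm at most one, and its real part $w(w^2+H^2)^{-1}$ is
positive definite. So its diagonal entries lie in
$\mathbb D_+=\{|\zeta|\le1,\ \Re\zeta\ge0\}$. Put
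\[
d(H,H')=\frac1N\sum_j|R(H)_{jj}-R(H')_{jj}|,\qquad
\delta(H)=\frac1N\sum_{j,k}(H_{jk}^2\wedge1).
\]

\begin{lem}\label{lem:compare}
We have $d(H,H')\le\frac2N\rank(H-H')$. Also $d(H,H')\le2\delta+\sqrt\delta$, where
$\delta=\delta(H-H')$.
\end{lem}

\begin{proof}
The quantity $Nd(H,H')$ is at most the trace norm of
\[
R(H)-R(H')=iR(H)(H'-H)R(H').
\]
This norm is at most $2\rank(H-H')$, and also at most $(N\tr(H-H')^2)^{1/2}$. For
the second claim, pass from $H$ to $H'$ in two steps. The entries of $H-H'$ of
modulus above one number at most $N\delta$, so they form a matrix of rank at most
$N\delta$. The squares of the other entries sum to at most $N\delta$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\psi:\mathbb D_+\to\C$ be continuous, let $I=I(N)\subset\{1,\dots,N\}$ be
non-random, and put $Z(H)=\frac1N\sum_{j\in I}\psi(R(H)_{jj})$. Let $H_N,H_N'$ be
random real symmetric matrices. If the entries of $H_N$ on and below the diagonal
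are independent and $\rank(H_N-H_N')=o(N)$, then $Z(H_N')-\E Z(H_N)\to0$ almost
surely.
\end{lem}

\begin{proof}
By uniform approximation we may take $\psi$ real and Lipschitz. Then
$|Z(H)-Z(H')|\le C\rank(H-H')/N$ by Lemma \ref{lem:compare}, so we may take
$H_N'=H_N$. The $N$ rows of the lower triangle of $H_N$ are independent. Altering
one of them is a perturbation of rank at most two, so it changes $Z$ by at most
$2C/N$. The bounded differences inequality \cite{McD} gives
$\P(|Z-\E Z|\ge\eps)\le2\exp(-N\eps^2/(2C^2))$, and the Borel--Cantelli lemma
applies.
\end{proof}

\section{The limiting equation and convergence}\label{sec:limit}

In this section $\sigma\in\FF_\alpha$ and $\nu$ is arbitrary.

\subsection{Solving the equation}
Let $D$ have law $\nu$ and let $\varphi(t)=\E e^{-itD}$. For $b>0$ define
\begin{equation}\label{eq:f}
f_b(w,y)=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-tw-t^\beta y}\varphi(t)\,dt .
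\end{equation}
Only $b=\beta$ and $b=1$ will occur. Since $\beta<1$, this function is
holomorphic on $\Hb\times\C$. We mostly consider it on the closed convex cone
\[
S=\{\zeta^\beta:\Re\zeta\ge0\}=\{|\arg y|\le\pi\beta/2\}.
\]
Let $T$ be a positive $\beta$-stable variable independent of $D$, so that
$\E e^{-\zeta T}=e^{-\zeta^\beta}$ for $\Re\zeta\ge0$
\cite[Section XIII.6]{Feller}. From the Gamma integral
\begin{equation}\label{eq:gamma}
\zeta^{-b}=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}e^{-t\zeta}dt,\qquad\Re\zeta>0,
\end{equation}
and Fubini's theorem we get
\begin{equation}\label{eq:stable}
f_b(w,y)=\E\big(w+iD+y^{1/\beta}T\big)^{-b},\qquad w\in\Hb,\ y\in S .
\end{equation}
For such $w$ and $y$, it follows that $f_\beta\in S$ and $\Re f_1\ge0$, while
\eqref{eq:f} gives
\begin{equation}\label{eq:bounds}
|f_b|\le(\Re w)^{-b},\qquad
|\partial_yf_b|\le\frac{\Gamma(b+\beta)}{\Gamma(b)}(\Re w)^{-b-\beta}.
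\end{equation}

The limiting equation is $y=\Phi_w(y)$, where
\[
\Phi_w(y)_x=\Gamma(1-\beta)\int_0^1|\sigma(x,v)|^\alpha f_\beta(w,y_v)\,dv .
\]
The map $\Phi_w$ sends $L^\infty(S)$ to itself, and there
$\|\Phi_w(y)\|_\infty\le C(\Re w)^{-\beta}$. By \eqref{eq:bounds} there is
$w_0\ge1$, depending only on $\alpha$ and on an upper bound for
$\||\sigma|^\alpha\|$, such that
\begin{equation}\label{eq:contr}
\|\Phi_w(y)-\Phi_w(y')\|_\infty\le\tfrac12\|y-y'\|_\infty,
\qquad \Re w\ge w_0,\quad y,y'\in L^\infty(S).
\end{equation}

\begin{prop}\label{prop:exist}
For all $w\in\Hb$ the iterates $\Phi_w^n(0)$ converge to a fixed point $y(w)$ of
$\Phi_w$. The map $y:\Hb\to L^\infty(S)$ is analytic, and it is the only such
analytic map that solves $y=\Phi_w(y)$ for all large $\Re w$.
\end{prop}

\begin{proof}
The iterates are analytic $L^\infty$-valued functions of $w$, as one sees by
expanding $f_\beta$ in powers of $y$. They are bounded by $C(\Re w)^{-\beta}$, and
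they converge for $\Re w>w_0$ by \eqref{eq:contr}. By Vitali's theorem, a locally
bounded sequence of analytic maps from a domain to a Banach space that converges on
a nonempty open set converges locally uniformly \cite[Theorem 3.14.1]{HP}. The limit
is analytic, and it is a fixed point by continuity. Uniqueness follows from
\eqref{eq:contr} and the identity theorem.
\end{proof}

Our candidate for the limit of the normalized trace of $R$ is the analytic function
\[
m(w)=\int_0^1f_1(w,y_v(w))\,dv,\qquad w\in\Hb .
\]
By \eqref{eq:stable} and dominated convergence, $wm(w)\to1$ as $w\to+\infty$.

If $\sigma\in\PC$, then $y(w)$ is constant on each $J_r$. We identify such functions
with vectors of $\C^q$, so that
\begin{equation}\label{eq:Phistep}
\Phi_w(y)_r=\sum_{s=1}^qK_{rs}f_\beta(w,y_s),\qquad
K_{rs}=\Gamma(1-\beta)|\sigma_{rs}|^\alpha\Delta_s .
\end{equation}

\subsection{Convergence of the resolvent}

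\begin{prop}\label{prop:conv}
For all large real $w$, we have $\E\frac1N\tr R(A_N^\sigma+D_N)\to m(w)$.
\end{prop}

\begin{proof}
Suppose first that $\sigma\in\PC$, and fix $w\ge w_0$. Let $B$ be obtained from
$A_N^\sigma+D_N$ by replacing each $x_{jk}$ with
$x_{jk}\one_{|x_{jk}|>\eps_Na_N}$. By \eqref{eq:eps},
$\E\delta(A_N^\sigma+D_N-B)\to0$. So by Lemma \ref{lem:compare} it suffices to treat
$R=R(B)$.

Let $I_r=\{j:j/N\in J_r\}$. By permutation invariance, the law of $R_{ll}$ is the same
for all $l\in I_r$. Define
\[
u_r=\E R_{ll}^\beta\quad(l\in I_r),\qquad \wt y_r=\sum_sK_{rs}u_s .
\]
These points of $S$ depend on $N$. We claim that for $b\in\{\beta,1\}$ and
$l\in I_r$,
\begin{equation}\label{eq:key}
\E R_{ll}^b=f_b(w,\wt y_r)+o(1).
\end{equation}

\emph{Step 1: the off-diagonal terms.} Let $B'$ be $B$ with row and column $l$ set to
zero, and let $R'=R(B')$. The matrix $R'$, the variable $D=(D_N)_{ll}$ and the entries
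$B_{lj}$, $j\ne l$, are independent. With $j,k$ running over the indices other than
$l$, Schur's formula reads
\[
\frac1{R_{ll}}=w+iB_{ll}+Q+\sum_{j\ne k}B_{lj}B_{lk}R'_{jk},
\qquad Q=\sum_jB_{lj}^2R'_{jj}.
\]
Here $B_{ll}=D$ with probability at least $1-p_N$. The sum over $j\ne k$ has modulus
at most
\[
\Big(\max_jB_{lj}^2\Big)\sum_{j\ne k}\one_{B_{lj}B_{lk}\ne0}\,|R'_{jk}| .
\]
The first factor is tight, by \eqref{eq:kar} and a union bound. Since
$\sum|R'_{jk}|^2\le N$, we have $\sum|R'_{jk}|\le N^{3/2}$, so the second factor has
mean at most $p_N^2N^{3/2}=O(N^{-1/10})$. Thus the difference between $1/R_{ll}$ and
$w+iD+Q$ tends to zero in probability. Because $\Re R'$ is positive definite, both lie
in $\{\Re\zeta\ge1\}$, where $\zeta^{-b}$ is bounded and Lipschitz. By
\eqref{eq:gamma},
\begin{equation}\label{eq:step1}
\E R_{ll}^b=\frac1{\Gamma(b)}\int_0^\infty
t^{b-1}e^{-tw}\varphi(t)\,\E e^{-tQ}\,dt+o(1).
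\end{equation}

\emph{Step 2: the diagonal terms.} Fix $t>0$. Given $R'$, the terms of $Q$ are
independent. For $j\in I_s$, Lemma \ref{lem:laplace} with
$\zeta=t\sigma_{rs}^2R'_{jj}$ gives
\[
\E\big[e^{-tB_{lj}^2R'_{jj}}\,\big|\,R'\big]
=1-\frac{\Gamma(1-\beta)t^\beta|\sigma_{rs}|^\alpha(R'_{jj})^\beta+o(1)}N ,
\]
uniformly in $j$ and $R'$. Multiplying, we find
$\E[e^{-tQ}|R']=e^{-t^\beta U}+o(1)$, where
\[
U=\Gamma(1-\beta)\sum_s|\sigma_{rs}|^\alpha\,
\frac1N\sum_{j\in I_s}(R'_{jj})^\beta .
\]
(The added term $j=l$ is $O(1/N)$.) The variable $U$ is bounded, and
$U-\wt y_r\to0$ almost surely by Lemma \ref{lem:conc}, since $\rank(B-B')\le2$. Hence
$\E e^{-tQ}=e^{-t^\beta\wt y_r}+o(1)$. Dominated convergence in \eqref{eq:step1} now
proves \eqref{eq:key}.

For $b=\beta$, \eqref{eq:key} yields $\wt y=\Phi_w(\wt y)+o(1)$, so $\wt y\to y(w)$ by
\eqref{eq:contr}. For $b=1$ it then yields $\E\frac1N\tr R\to m(w)$.

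\emph{Step 3: general profiles.} Let $\sigma_p$ be as in \eqref{eq:approx}, with
associated functions $y^p$ and $m^p$. One $w_0$ serves for $\sigma$ and all $\sigma_p$.
For $w\ge w_0$, \eqref{eq:bounds} and \eqref{eq:contr} give
\[
\|y(w)-y^p(w)\|_\infty\le\tfrac12\|y(w)-y^p(w)\|_\infty
+\Gamma(1-\beta)\big\||\sigma|^\alpha-|\sigma_p|^\alpha\big\| ,
\]
so $m^p(w)\to m(w)$. On the side of the matrices, the inequality
$c^2\xi^2\wedge1\le\one_{|\xi|>u}+c^2\xi^2\one_{|\xi|\le u}$ and \eqref{eq:kar} give
\[
\limsup_{N\to\infty}\E\,\delta(A_N^\sigma-A_N^{\sigma_p})
\le u^{-\alpha}+\frac\alpha{2-\alpha}u^{2-\alpha}\|\sigma-\sigma_p\|_\star^2 .
\]
The right side vanishes as $p\to\infty$ and then $u\to\infty$. Lemma
\ref{lem:compare} therefore transfers the convergence from the $\sigma_p$ to $\sigma$.
\end{proof}

\subsection{The limiting measure: proof of Theorem \ref{th:diag}}\label{sec:measure}
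By Proposition \ref{prop:conv} and Lemma \ref{lem:conc}, almost surely
\[
\int\frac{d\mun_{A_N^\sigma+D_N}(t)}{w+it}\to m(w)
\qquad\text{for all large rational }w .
\]
On this event, any vague limit point $\mu$ of the spectral measures satisfies
$\int(w+it)^{-1}d\mu(t)=m(w)$ for these $w$, hence on all of $\Hb$. This determines
$\mu$, and $\mu(\R)=\lim_{w\to+\infty}wm(w)=1$. So the spectral measures converge
weakly to $\mu$ almost surely, and therefore also in mean. The Cauchy--Stieltjes
transform of $\mu$ is $G(z)=-im(w)$.

It remains to change variables. Let
$e_b(Y)=\Gamma(b)^{-1}\int_0^\infty t^{b-1}e^{-t-t^\beta Y}dt$, so that
$e_\beta=g/\Gamma(\beta)$ and $e_1=h$. Then
\begin{equation}\label{eq:scale}
f_b(w,y)=\int(w+i\lambda)^{-b}e_b\big((w+i\lambda)^{-\beta}y\big)\,d\nu(\lambda),
\qquad w\in\Hb,\ y\in\C .
\end{equation}
For $\nu=\delta_0$ and $w>0$ this is a rescaling of $t$ in \eqref{eq:f}. It extends to
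$w\in\Hb$ by analyticity, and to all $\nu$ by Fubini's theorem. Put
$\wh X(z)=i^{-\beta}y(w)$. We have $i^{-\beta}S=\wh\KK_\alpha$, $\Re w=\Im z$ and
$(w+i\lambda)^{-\beta}=i^{-\beta}(\lambda-z)^{-\beta}$. Thus $y=\Phi_w(y)$ becomes
\eqref{eq:sysD}, and $G=-im$ becomes \eqref{eq:GD}. The assertions about $\wh X$ are
those already proved for $y$. \qed

\section{Proof of Theorems \ref{th:step} and \ref{th:gen}}\label{sec:zero}

From now on $\nu=\delta_0$. Then \eqref{eq:scale} reads
\begin{equation}\label{eq:f0}
f_b(w,y)=w^{-b}e_b(w^{-\beta}y),
\end{equation}
which extends $f_b$ holomorphically to $(\C\setminus(-\infty,0])\times\C$.

\subsection{Characterization of $\mu^\sigma$}
The following rotation argument is the one used in \cite[Lemma 3.6]{BDG}.

\begin{lem}\label{lem:bdd}
The functions $g$ and $h$ are bounded on $\KK_\alpha$. Consequently
$|f_b(w,y)|\le C|w|^{-b}$ for $b\in\{\beta,1\}$, $y\in S$ and
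$w\in\overline\Hb\setminus\{0\}$.
\end{lem}

\begin{proof}
Choose $\theta\in(0,\pi/2)$ with $\beta(\pi-\theta)\le\pi/2$ and let
$w=e^{-i\theta}$. If $0\le\arg Y\le\pi\beta$, then $\Re(w^\beta Y)\ge0$. So
$|e_b(Y)|=|f_b(w,w^\beta Y)|\le(\cos\theta)^{-b}$ by \eqref{eq:f0} and \eqref{eq:f}.
Conjugation covers the other half of $\KK_\alpha$. The second claim follows from
\eqref{eq:f0}, since $w^{-\beta}S\subset\KK_\alpha$ when $\Re w\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen} and of Theorem \ref{th:step}{\rm(a),(b)}]
Put $Y(z)=w^{-\beta}y(w)\in L^\infty(\KK_\alpha)$. By \eqref{eq:f0}, $Y$ solves
\eqref{eq:sysgen} on $\C^+$, which is \eqref{eq:sys} if $\sigma\in\PC$. Theorem
\ref{th:diag} gives the convergence and the formula for $G$. By Lemma \ref{lem:bdd},
$z^\alpha Y(z)$ and $zG(z)$ are bounded.

If $Y'$ is another solution, in the sense of either theorem, then
$\|Y'(z)\|_\infty\le1$ for large $|z|$, by hypothesis or by Lemma \ref{lem:bdd}. As $g$
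is Lipschitz on the unit disc, $\|Y-Y'\|_\infty\le C|z|^{-\alpha}\|Y-Y'\|_\infty$ for
large $|z|$. So $Y=Y'$ by the identity theorem.

For $w>0$ the iterates $\Phi_w^n(0)$ are real, hence so are $y(w)$ and $m(w)$. Thus
$\mu^\sigma$ and its reflection have the same transform, and $\mu^\sigma$ is
symmetric. If $\sigma$ is equivalent to $\wt\sigma$, then the two profiles have the
same iterates, so $\mu^\sigma=\mu^{\wt\sigma}$. If $\sigma\in\PC$ and
$\sigma\not\equiv0$, then \eqref{eq:sys} and $g(0)>0$ force $Y(z)\ne0$. So $Y(z)$
determines $z^\alpha$ through \eqref{eq:sys}, and hence $z$, as $\alpha<2$.

Since $|G(z)|\le C/|z|$, Stieltjes inversion shows that on $\R\setminus\{0\}$ the
measure $\mu^\sigma$ has the density
\[
\rho^\sigma(t)=\limsup_{\eta\downarrow0}\Big(-\frac1\pi\Im G(t+i\eta)\Big)
\le\frac C{|t|}.
\]
Finally, $g(Y)=\Gamma(\beta)+O(|Y|)$ and $h(Y)=1-\Gamma(1+\beta)Y+O(|Y|^2)$ near zero.
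Hence, uniformly as $|z|\to\infty$ in $\C^+$,
\[
G(z)=\frac1z-\frac{i^\alpha\Gamma(1+\beta)\Gamma(1-\beta)}{z^{1+\alpha}}
\iint|\sigma|^\alpha+O(|z|^{-1-2\alpha}).
\]
The tail of $\rho^\sigma$ follows, because
$\Gamma(1+\beta)\Gamma(1-\beta)\sin(\pi\beta)=\pi\beta$.
\end{proof}

\subsection{Continuation through the real axis}
Fix a real energy $z=\tau>0$, that is, $w_*=-i\tau$. Let $S^\circ$ be the interior of
$S$, and let $L_\pm=e^{\pm i\pi\beta/2}[0,\infty)$ be its two edges. The next lemma
says that two applications of $f_\beta(w_*,\cdot)$ move every point of $S$ off both
edges.

\begin{lem}\label{lem:cone}
The entire function $f=f_\beta(w_*,\cdot)$ satisfies $f(S)\subset S\setminus L_-$ and
$f(S\setminus L_-)\subset S^\circ$.
\end{lem}

\begin{proof}
By continuity in $w$ we have $f(S)\subset S$. As $f$ is not constant, it is an open
map, so $f(S^\circ)\subset S^\circ$.

If $y\in L_-$, then $w_*^{-\beta}y\ge0$. By \eqref{eq:f0}, $f(y)$ is then a positive
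multiple of $w_*^{-\beta}$, so $f(y)\in L_+\setminus\{0\}$.

It remains to consider $y\in L_+\setminus\{0\}$, that is, $y=(ia)^\beta$ with $a>0$.
By \eqref{eq:stable},
\[
f(y)=\lim_{\eta\downarrow0}\E\big(\eta+i(aT-\tau)\big)^{-\beta}.
\]
The real-linear forms $\ell_\pm(\zeta)=\mp\Im(e^{\mp i\pi\beta/2}\zeta)$ are
nonnegative on $S$, and $S^\circ=\{\ell_+>0,\ \ell_->0\}$. Fatou's lemma gives
\[
\ell_\pm(f(y))\ge\sin(\pi\beta)\,
\E\big[|aT-\tau|^{-\beta};\ \pm(aT-\tau)>0\big].
\]
Both events have positive probability. Indeed, $T$ is unbounded since
$\E T=\infty$, and $T\ge\tau/a$ almost surely would imply
$e^{-t^\beta}\le e^{-t\tau/a}$, which fails for large $t$. Hence $f(y)\in S^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:step}{\rm(c)}]
The case $\sigma\equiv0$ is trivial. If row $r$ of the matrix $K$ in
\eqref{eq:Phistep} vanishes, then so does column $r$, and $y_r\equiv0$. We drop these
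indices from the system and so assume that $K$ has no zero row.

Write $\Phi=\Phi_{w_*}$ and $\Omega=(S^\circ)^q$. Each of the sets $S\setminus L_-$ and
$S^\circ$ is stable under sums and positive multiples. Lemma \ref{lem:cone} therefore
gives $\Phi^2(S^q)\subset\Omega$. By Lemma \ref{lem:bdd}, the closure of $\Phi(S^q)$ is a
compact subset of $S^q$. Consequently
\begin{equation}\label{eq:compact}
\Phi^3(S^q)\ \text{ lies in a compact subset of }\Omega .
\end{equation}

By Lemma \ref{lem:bdd} again, $y(w)$ is bounded near $w_*$, so $y(w_n)\to y_*$ along
some sequence $w_n\to w_*$ in $\Hb$. The point $y_*\in S^q$ is fixed by $\Phi$, so it
lies in $\Omega$. By \eqref{eq:compact}, for small $\eps>0$ the holomorphic map
\[
\Psi=\Phi^3+\eps(\Phi^3-y_*)
\]
sends $\Omega$ into a bounded subset of $\Omega$, and it fixes $y_*$. Its iterates are
thus uniformly bounded on $\Omega$. By Cauchy's estimates, their derivatives at $y_*$,
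namely $(1+\eps)^n\Phi'(y_*)^{3n}$, are bounded in $n$. So $\Phi'(y_*)$ has spectral
radius less than one, and $\mathrm{Id}-\Phi'(y_*)$ is invertible.

By the implicit function theorem, the solutions of $y=\Phi_w(y)$ near $(w_*,y_*)$ form
the graph of a holomorphic function on a disc centered at $w_*$. For large $n$ this
function agrees with $y(w)$ near $w_n$, by continuity. It then agrees with $y(w)$ on the
half of the disc that lies in $\Hb$, by the identity theorem. So $y$ continues
analytically through $w_*$, as a solution of the same equation. Since $y$ is real on
$(0,\infty)$, we have $y(\overline w)=\overline{y(w)}$, and the same holds at
$\overline{w}_*$. This gives the continuation of $Y$ and $G$ through $\pm\tau$, and with
it the formula for $\rho^\sigma$ and its analyticity.

Finally, with all indices restored,
\[
\pi\rho^\sigma(\pm\tau)=\Re m(w_*)=\sum_s\Delta_s\,\Re f_1(w_*,y_s(w_*)).
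\]
The nonconstant entire function $f_1(w_*,\cdot)$ maps $S$ into $\overline\Hb$, hence
$S^\circ$ into $\Hb$. So every term is nonnegative, and the terms of the indices that
were not dropped are positive.
\end{proof}

\section{Covariance matrices: proof of Corollary \ref{cor:cov}}\label{sec:cov}

The reduction to two blocks is that of \cite[Section 5.1]{BDG}. Let $n=N+M$, let
$\sigma$ be given by \eqref{eq:bip}, and put
\[
H=a_n^{-1}\begin{pmatrix}0&X\\X^t&0\end{pmatrix}.
\]
This matrix differs from a copy of $A_n^\sigma$ only in $o(n)$ rows and columns. The
proof of Lemma \ref{lem:conc} does not use the joint law of matrices of different sizes.
So, as in Section \ref{sec:measure}, $\mun_H\to\mu^\sigma$ almost surely. Since
$2N\mun_W=n\mun_{H^2}+(N-M)\delta_0$, the measures $\mun_W$ converge almost surely to
\[
\mu=\frac{1+\gamma}2\,\mu'+\frac{1-\gamma}2\,\delta_0 ,
\]
where $\mu'$ is the image of $\mu^\sigma$ under $t\mapsto t^2$. The density of $\mu$ on
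$(0,\infty)$ is therefore $\frac{1+\gamma}{2\sqrt t}\rho^\sigma(\sqrt t)$. Its
positivity, analyticity, bound and tail follow from Theorems \ref{th:step} and
\ref{th:gen}, with $\iint|\sigma|^\alpha=2\gamma/(1+\gamma)^2$. For $\gamma=1$ the
profile is equivalent to the constant $2^{-1/\alpha}$, which gives the formula for
$\rho_\alpha^1$.

Computing $z^\alpha Y_1Y_2$ from each of the two equations \eqref{eq:sys}, we get
$Y_1g(Y_1)=\gamma Y_2g(Y_2)$, that is,
\begin{equation}\label{eq:hh}
1-h(Y_1)=\gamma\,(1-h(Y_2)).
\end{equation}
Together with the symmetry of $\mu^\sigma$, this gives
\[
\int\frac{d\mu(t)}{z^2-t}=\frac{1+\gamma}{2z}G(z)+\frac{1-\gamma}{2z^2}
=\frac{h(Y_1(z))}{z^2},\qquad z\in\C^+ .
\]
The stated formula for $\rho_\alpha^\gamma$ follows, and so does
$\mu(\{0\})=\lim_{\eta\downarrow0}h(Y_1(i\eta))$. At $z=i\eta$ both $Y_r$ are
nonnegative. On $[0,\infty)$ the functions $g$ and $h$ decrease strictly to zero, and
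$h\le1$. So \eqref{eq:hh} gives $Y_1\le Y_2$, and
\[
(1+\gamma)\eta^\alpha Y_2=|C_\alpha|\,g(Y_1)\ge|C_\alpha|\,g(Y_2).
\]
Hence $Y_2(i\eta)\to\infty$ as $\eta\downarrow0$, and \eqref{eq:hh} yields
$\mu(\{0\})=1-\gamma$. \qed

\end{document}
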